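\documentclass[english, a4paper, reqno]{smfart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{smfthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\w}{\wedge}
\newcommand{\ov}{\overline}
\newcommand{\ddb}{i\partial\ov{\partial}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}

\begin{document}
\frontmatter
\title{Subvarieties of twistor spaces in negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the irreducible analytic subvarieties of dimension at least two and of finite volume in the twistor space of a complete quaternionic K\"ahler manifold of negative scalar curvature. Each of them is either horizontal or the twistor space of a totally geodesic quaternionic submanifold. This applies to the quotients of the quaternionic flag domains, among them the period domains of weight two with $h^{2,0}=2$. We show that, on these domains, Griffiths transversality holds automatically for holomorphic maps of rank at least two from compact K\"ahler manifolds. We also prove that, over a compact base, the spaces of cycles of dimension at least two have compact components.
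\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\section{Introduction}

Twistor spaces of quaternionic K\"ahler manifolds of negative scalar curvature are complex manifolds covered by rational curves, and yet far from algebraic (the definitions are recalled in section~\ref{sec:prel}). This article addresses the problem of determining their analytic subvarieties, and answers it in every dimension other than one.

Let $M$ be a complete quaternionic K\"ahler $4n$-manifold of negative scalar curvature, with twistor space $\pi:Z\to M$. Besides curves, two kinds of subvarieties of $Z$ are known. The \textit{horizontal} ones are tangent to the contact distribution. They have dimension at most $n$ and correspond to totally complex submanifolds of $M$~\cite{AM}. The \textit{twistor subspaces} are the inverse images of quaternionic submanifolds of $M$, and these submanifolds are totally geodesic~\cite{Gray}. The earlier restrictions that we know of concern hypersurfaces. For compact $M$, Gauduchon's vanishing theorems exclude them when $n=1$~\cite{Gau}, and Pontecorvo excluded complex sections of $\pi$~\cite{Pon}. We prove that there is no third kind of subvariety.

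\begin{theoA}(theorem~\ref{main})
Let $Y\subset Z$ be an irreducible closed analytic subset of dimension at least $2$. Assume that $Y$ is compact, or has finite volume, or more generally has at most quadratic volume growth. Then $Y$ is horizontal or is a twistor subspace.
\end{theoA}

The main examples come from Hodge theory. If $G/K$ is a quaternionic symmetric space of non-compact type, its twistor space $D$ is a non-classical flag domain~\cite{Wolf}. There is one such domain for each simple complex Lie algebra of rank at least two. For $G=SO(4,q)$, it is the period domain of weight two with $h^{2,0}=2$ and $h^{1,1}=q$. The quotients $\Gamma\backslash D$ of flag domains were introduced by Griffiths and Schmid~\cite{GS}. In the non-classical case, Carlson and Toledo showed that the compact ones are not K\"ahler~\cite{CT2}, and Griffiths, Robles and Toledo showed that those with $\Gamma$ infinite and finitely generated are not algebraic~\cite{GRT}. Liu and Shen obtained further vanishing theorems, for line bundles and for positive currents~\cite{LS}. The introduction of~\cite{GRT} lists algebraic subvarieties of $\Gamma\backslash D$ (cycles, period images, locally Hermitian symmetric varieties) and draws attention to their geometry. It is natural to ask what else there is. For the quaternionic domains, we get

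\begin{theoB}(corollaries~\ref{cor:domain} and~\ref{cor:alg})
Let $\Gamma\subset G$ be discrete and torsion-free, and let $Y\subset\Gamma\backslash D$ be an irreducible closed analytic subset of finite volume and of dimension at least $2$. Then $Y$ satisfies Griffiths transversality, or is the image of a homogeneous twistor subspace $D'\subset D$. If $Y$ is compact, it is projective in the first case, and is not bimeromorphic to a K\"ahler manifold in the second.
\end{theoB}

For maps from K\"ahler manifolds, the monodromy need not be discrete. Denote by $\theta$ the contact form of $Z$.

\begin{theoC}(theorem~\ref{maps})
Let $X$ be a connected complete K\"ahler manifold and let $f:\widetilde X\to Z$ be a holomorphic map from its universal cover, equivariant for a representation of $\pi_1(X)$ in the automorphism group of $M$. Assume that $f^*\theta$ is square integrable on $X$, as it is when $X$ is compact. If $f$ has rank at least $2$ at one point, then $f$ is horizontal.
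\end{theoC}

Thus, on a compact K\"ahler manifold, a holomorphic family of polarised Hodge structures of weight two with $h^{2,0}=2$ is a variation of Hodge structure as soon as its period map has rank at least two.

For compact $M$, the space of $1$-cycles of $Z$ has non-compact components, and Deschamps, Le Du and Mourougane proved that the volume is a plurisubharmonic exhaustion on it~\cite[theorem B]{DLM}. Cycles of higher dimension behave quite differently.

\begin{theoD}(theorem~\ref{cycles} and corollary~\ref{cor:general})
Assume that $M$ is compact and that $k\geq2$. Every connected component of the cycle space $C_k(Z)$ is compact. Twistor subspaces are rigid, and the cycles that move sweep out horizontal subvarieties. Through a very general point of $Z$, the only proper irreducible subvarieties of positive dimension are curves.
\end{theoD}

The proofs use two known ideas. The first is the semi-positivity of $\ddb\omega$ for the natural Hermitian form $\omega$ of $Z$. It is due to Kaledin and Verbitsky for hyperk\"ahler manifolds~\cite{KV} and to~\cite{DLM} in our setting. It cannot be applied directly to a subvariety of dimension $k\geq3$, because $\omega^{k-2}$ is not closed. We multiply instead by $\Omega^{k-2}$, where $\Omega$ is a closed but \textit{indefinite} $(1,1)$-form. The second idea is Verbitsky's symplectic Wirtinger inequality~\cite{Ver}. The new point is that this inequality absorbs the negative direction of $\Omega$, with exactly the right constant. The exact form $\ddb\omega\w\Omega^{k-2}$ is therefore non-negative on all complex $k$-planes, and it vanishes on two kinds of planes only.

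We do not classify curves, nor the horizontal subvarieties themselves. We do not treat the other flag domains either: theorem C already fails in weight two with $h^{2,0}=3$, where the base cycles are copies of $\PP^3$.

Section~\ref{sec:prel} collects the constructions and the linear algebra. Section~\ref{sec:sub} contains the sign computation and the description of subvarieties. Maps from K\"ahler manifolds are the subject of section~\ref{sec:maps}, and cycle spaces that of section~\ref{sec:cycles}.

\section{Preliminaries on twistor spaces}\label{sec:prel}

\subsection{Constructions on a quaternionic vector space}

Let $(\R^{4n},g)$ carry orthogonal complex structures $I,J,K$ with $IJ=-JI=K$. Set $\omega_I=g(I\cdot,\cdot)$, and similarly $\omega_J$ and $\omega_K$. The form $\sigma=\omega_J+i\omega_K$ is non-degenerate and of type $(2,0)$ for $I$. A subspace is \textit{quaternionic} if it is invariant under $I$, $J$ and $K$. The next lemma is a form of the Wirtinger inequality of~\cite{Ver}. We give the proof, since the constant matters.

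\begin{lemm}\label{wirt}
Let $E$ be an $I$-complex subspace of complex dimension $m\geq2$. On $E$, with its complex orientation,
\[
0\leq(m-1)\,\sigma\w\ov\sigma\w\omega_I^{m-2}\leq2\,\omega_I^m .
\]
The first inequality is an equality if and only if $\sigma|_E=0$. The second is an equality if and only if $E$ is quaternionic.
\end{lemm}

\begin{proof}
By the unitary normal form of complex skew-symmetric forms, $E$ has a unitary basis $(e_j)$, with coordinates $(z_j)$, in which
\[
\omega_I=\frac i2\sum_{j=1}^m dz_j\w d\ov z_j,\qquad
\sigma=\sum_{1\leq j\leq m/2}\lambda_j\,dz_{2j-1}\w dz_{2j},\qquad\lambda_j\geq0 .
\]
We have $\lambda_j=g(Je_{2j-1},e_{2j})+i\,g(Ke_{2j-1},e_{2j})$. Hence $\lambda_j\leq1$, with equality if and only if $e_{2j}$ lies in the quaternionic line generated by $e_{2j-1}$. If $dv$ is the Euclidean volume form of $E$, then
\[
\omega_I^m=m!\,dv,\qquad
\sigma\w\ov\sigma\w\omega_I^{m-2}=4\,(m-2)!\,\Big(\sum_j\lambda_j^2\Big)\,dv .
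\]
The inequalities thus read $0\leq2\sum\lambda_j^2\leq m$. Equality holds on the right only if $m$ is even and every $\lambda_j$ equals $1$, in which case $E$ is a sum of quaternionic lines. Conversely, if $E$ is quaternionic, we can take $e_{2j}=Je_{2j-1}$.
\end{proof}

\subsection{Constructions on a quaternionic K\"ahler manifold}\label{ss:qk}

A \textit{quaternionic K\"ahler manifold} $(M,g,Q)$ is a Riemannian $4n$-manifold with a parallel sub-bundle $Q\subset\mathrm{End}(TM)$ that is locally spanned by a triple $(I_1,I_2,I_3)=(I,J,K)$ as above. For $n=1$, we further require that $g$ be Einstein and that the half of the Weyl tensor acting on $Q$ vanish. In all cases $g$ is Einstein, with scalar curvature $s$. Write $\omega_a=g(I_a\cdot,\cdot)$. For each cyclic permutation $(a,b,c)$ of $(1,2,3)$, the connection forms of $Q$ satisfy
\begin{equation}\label{struct}
\nabla I_a=\alpha_c\otimes I_b-\alpha_b\otimes I_c,\qquad
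d\omega_a=\alpha_c\w\omega_b-\alpha_b\w\omega_c,\qquad
d\alpha_a+\alpha_b\w\alpha_c=-\nu\,\omega_a,
\end{equation}
where $\nu=s/(4n(n+2))$ (see~\cite[14.39, 14.40]{Besse} and~\cite{AM}). \textit{Throughout, $M$ is connected and complete, $s$ is negative, and $g$ is scaled so that $\nu=-1$.}

The \textit{twistor space} $\pi:Z\to M$ is the sphere bundle of the complex structures contained in $Q$. Its fibres are the \textit{twistor lines}. The connection splits $TZ$ as $\hc\oplus\vc$, where $\vc=\ker d\pi$. At a point $I\in Z$, let $I$ act on $\hc\simeq T_{\pi(I)}M$ tautologically, and on $\vc\simeq I^\perp\subset Q$ by left multiplication. This almost complex structure is integrable~\cite{AHS,Sal}, so $Z$ is a complex manifold of dimension $2n+1$.

Locally on $Z$, complete the tautological section $I_1$ of $\pi^*Q$ to a triple $(I_1,I_2,I_3)$. The equations~\eqref{struct} remain valid on $Z$ for the pulled-back connection. Set
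\[
\theta=\alpha_3-i\alpha_2,\qquad\sigma=\omega_2+i\omega_3,\qquad
\omega_H=\omega_1,\qquad\omega_V=\frac i2\,\theta\w\ov\theta=\alpha_2\w\alpha_3 .
\]
Since $\nabla I_1=\alpha_3\otimes I_2-\alpha_2\otimes I_3$, the form $\theta$ has type $(1,0)$ and kernel $\hc$. The form $\sigma$ has type $(2,0)$. A rotation of $(I_2,I_3)$ by an angle $t$ multiplies both by $e^{-it}$ and adds $dt$ to $\alpha_1$. So $\theta$ and $\sigma$ are global forms with values in a Hermitian line bundle $L\simeq\vc$, whose connection is $d+i\alpha_1$. The $(1,1)$-forms $\omega_H$ and $\omega_V$ are global and semi-positive, with respective kernels $\vc$ and $\hc$. We put
\[
\omega=\omega_H+\omega_V,\qquad\Omega=\omega_H-\omega_V .
\]
The form $\omega$ defines a complete Hermitian metric on $Z$, which we use for all distances and volumes. By~\eqref{struct}, $\Omega=d\alpha_1$. Hence $\Omega$ is closed, $L$ is holomorphic, and $\Omega/2\pi$ is the Chern form of $L^{-1}$.

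\subsection{Constructions of subvarieties}

An analytic subset $Y\subset Z$ is \textit{horizontal} if $\theta$ vanishes on its regular part $Y_\reg$. A holomorphic map $f$ to $Z$ is \textit{horizontal} if $f^*\theta=0$. By~\eqref{dtheta} below, $\sigma$ also vanishes on a horizontal subvariety, whose dimension is therefore at most $n$.

An immersion $\iota:N\to M$ is \textit{quaternionic} if its tangent spaces are invariant under $Q$. It is then totally geodesic~\cite{Gray}. Indeed, its second fundamental form $h$ is symmetric and satisfies $h(u,I_av)=I_ah(u,v)$, so that $h(I_1u,I_2v)$ equals both $I_1I_2h(u,v)$ and $I_2I_1h(u,v)$. If $\dim N=4m$, the bundle $\iota^*Z$ is an immersed complex submanifold of $Z$ of dimension $2m+1$. When $N$ is connected, $m\geq1$ and $\iota$ is proper, we call $\pi^{-1}(\iota(N))$ a \textit{twistor subspace}. It is an irreducible closed analytic subset of $Z$.

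\subsection{Constructions on a period domain}\label{ss:period}

Let $H$ be a real vector space with a symmetric form of signature $(4,q)$, where $q\geq1$. A polarised Hodge structure of weight two on $H$ with $h^{2,0}=2$ is given by an isotropic plane $F\subset H_\C$ on which the associated Hermitian form is positive. Then $F\oplus\ov F$ is the complexification of a positive $4$-plane $\Pi$, and $F$ is the $(-i)$-eigenspace of an orthogonal complex structure $j$ of $\Pi$. This $j$ acts by $A\mapsto A\circ j^{-1}$ on $\mathrm{Hom}(\Pi,\Pi^\perp)$, the tangent space at $\Pi$ to the symmetric space of positive $4$-planes. In this way each component of the period domain is the twistor space of $SO_0(4,q)/(SO(4)\times SO(q))$. The distribution $\hc$ is defined by Griffiths' condition $dF\subset F^\perp$ (see~\cite{CT1}).

More generally, let $G/K$ be a quaternionic symmetric space of non-compact type, with $G$ its connected isometry group. Its twistor space $D$ is an open orbit of $G$ in the adjoint variety of $G_\C$~\cite{Wolf}, and $\hc$ is the distribution of Griffiths transversality. For $\Gamma\subset G$ discrete and torsion-free, $\Gamma\backslash D$ is the twistor space of $\Gamma\backslash G/K$.

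\section{Subvarieties of twistor spaces}\label{sec:sub}

\subsection{Computations of $\ov\partial\omega$ and $\ddb\omega$}

The Hessian of the natural Hermitian form was computed in~\cite{DLM}, for another radius of the fibres. We need a closed expression for it, together with a primitive.

\begin{prop}\label{hess}
We have $\ov\partial\omega=\ov\sigma\w\theta$, and
\[
P:=\ddb\omega=d(i\,\ov\sigma\w\theta)=\sigma\w\ov\sigma+2\,\omega_H\w\omega_V .
\]
\end{prop}

\begin{proof}
With $\nu=-1$, the equations~\eqref{struct} give
\begin{equation}\label{dtheta}
d\theta+i\alpha_1\w\theta=-i\sigma,\qquad
d\sigma+i\alpha_1\w\sigma=-\theta\w\omega_H .
\end{equation}
In particular, $\theta$ is a holomorphic $1$-form with values in $L$. The terms in $\alpha_1$ cancel in the derivatives of scalar forms, so
\[
d\omega_V=\frac i2\big({-i}\sigma\w\ov\theta-i\,\theta\w\ov\sigma\big)
=\frac12\big(\sigma\w\ov\theta+\ov\sigma\w\theta\big).
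\]
Since $\omega=\Omega+2\omega_V$ and $d\Omega=0$, the $(1,2)$-part of $d\omega$ is $\ov\sigma\w\theta$. Finally, as $\theta\w\ov\theta=-2i\omega_V$,
\[
d(\ov\sigma\w\theta)=-\ov\theta\w\omega_H\w\theta-i\,\ov\sigma\w\sigma
=-i\,(2\,\omega_H\w\omega_V+\sigma\w\ov\sigma).\qedhere
\]
\end{proof}

\subsection{Sign of $P\w\Omega^{k-2}$}

Let $T\subset T_zZ$ be a complex subspace. We say that $T$ is \textit{of horizontal type} if $T\subset\hc$ and $\sigma|_T=0$. We say that it is \textit{of twistor type} if $T=\vc\oplus T_0$, where $T_0\subset\hc$ is a non-zero quaternionic subspace. In the second case, the dimension of $T$ is odd.

\begin{prop}\label{sign}
Let $T\subset T_zZ$ be a complex subspace of dimension $k\geq2$. On $T$,
\[
P\w\Omega^{k-2}\ \geq\ \sigma\w\ov\sigma\w\omega_H^{k-2}\ \geq\ 0 .
\]
Moreover, $P\w\Omega^{k-2}$ vanishes on $T$ if and only if $T$ is of horizontal type or of twistor type.
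\end{prop}

\begin{proof}
Since $\omega_V^2=0$, we have $P\w\Omega^{k-2}=A+B$, with
\[
A=\sigma\w\ov\sigma\w\omega_H^{k-2},\qquad
B=\omega_V\w\Big(2\,\omega_H^{k-1}-(k-2)\,\sigma\w\ov\sigma\w\omega_H^{k-3}\Big).
\]
The last term of $B$ is absent when $k=2$.

The restriction of $A$ to $T$ is pulled back from $d\pi(T)$. It vanishes if $T\supset\vc$. Otherwise $d\pi$ is injective on $T$, and lemma~\ref{wirt} shows that $A|_T\geq0$, with equality if and only if $\sigma|_T=0$.

The form $B$ vanishes on $T$ if $T\subset\hc$. Otherwise $T_0=T\cap\hc$ has dimension $k-1$. Because of the factor $\theta\w\ov\theta$, the form $B|_T$ has the sign of the restriction to $T_0$ of the expression in brackets. For $k=2$, this restriction is positive. For $k\geq3$, lemma~\ref{wirt} with $m=k-1$ shows that it is non-negative, and that it vanishes if and only if $T_0$ is quaternionic.

This proves the inequalities, and shows that $A$ and $B$ vanish on the two types of subspaces. Conversely, assume that both vanish on $T$. If $T\subset\hc$, the vanishing of $A$ gives $\sigma|_T=0$. If not, the vanishing of $B$ shows that $T_0$ is quaternionic and non-zero. Then $\sigma|_T\neq0$, and the vanishing of $A$ forces $T\supset\vc$.
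\end{proof}

\begin{rema}
Let $\Xi=\omega_1^2+\omega_2^2+\omega_3^2$ be the parallel $4$-form of $M$. Then $P=\pi^*\Xi-\Omega^2$. The exactness of $P$ thus expresses the Leray--Hirsch relation in the cohomology of the sphere bundle $Z\to M$.
\end{rema}

\subsection{Subvarieties of twistor type}

We now integrate the second equality case. The subvariety may be singular, so some care is needed to obtain a global immersion.

\begin{lemm}\label{integrate}
Let $Y\subset Z$ be an irreducible closed analytic subset of dimension $2m+1$ whose tangent spaces at regular points are all of twistor type. Then $Y$ is a twistor subspace.
\end{lemm}

\begin{proof}
Let $z\in Y_\reg$. The distribution $\vc$ is tangent to $Y_\reg$, so $Y$ contains an open piece of the twistor line through $z$, and hence the whole line. By density, $Y=\pi^{-1}(N)$, where $N=\pi(Y)$ is closed.

In a local trivialisation $U\times S^2$ of $Z$, the set $Y$ is $(N\cap U)\times S^2$. At a regular point $(x,u)$, it is transverse to $U\times\{u\}$. So $N$ is a submanifold of dimension $4m$ near $x$, with quaternionic tangent space. The set $N^\circ=\pi(Y_\reg)$ is therefore a connected quaternionic submanifold of $M$, open and dense in $N$. By Lelong's theorem~\cite{Lel}, $Y$ has locally finite volume. Hence $N^\circ$ meets each compact subset of $M$ in a set of finite volume.

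The metric $g$ is Einstein, hence real analytic in harmonic coordinates~\cite{DK}. The parallel bundle $Q$, the map $\pi$ and the complex structure of $Z$ are then real analytic too, and $Y$ is a real analytic subset. Let $r(x)$ be the minimum of $1$ and the injectivity radius of $M$ at $x$. For a $4m$-dimensional subspace $E\subset T_xM$, let $\Delta_E$ be the image under $\exp_x$ of the open ball of radius $r(x)$ in $E$. Call $E$ \textit{admissible} if $\Delta_E$ is a quaternionic submanifold contained in $N$. By analytic continuation, it is enough that this hold near $x$. Since quaternionic submanifolds are totally geodesic, the tangent spaces of $N^\circ$ are admissible, and so are all the tangent spaces of $\Delta_E$ when $E$ is admissible.

Let $N'$ be the set of admissible subspaces, with its projection $\iota:N'\to M$. Two totally geodesic submanifolds with the same tangent space at a point agree near that point. So the maps $\Delta_E\to N'$, $y\mapsto T_y\Delta_E$, form an atlas. The resulting manifold is Hausdorff, as it injects continuously into a Grassmann bundle, and $\iota$ is a quaternionic immersion. We give $N'$ the induced metric.

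The map $\iota$ restricts to an isometry from $\iota^{-1}(N^\circ)$ onto $N^\circ$. For admissible $E$, the complex submanifold $\pi^{-1}(\Delta_E)$ of $Y$ has the dimension of $Y$, so it meets the singular locus in a set of measure zero. Thus $\iota^{-1}(N^\circ)$ has full measure in every chart. It follows that $N'$ is connected, and that the inverse image under $\iota$ of a compact set has finite volume.

The function $r$ is bounded below on compact subsets of $M$, and $M$ is complete. So every geodesic of $N'$ extends indefinitely, and $N'$ is complete. Suppose that $\iota^{-1}(B)$ were non-compact for some compact $B\subset M$. It would be unbounded, and would contain the centres of infinitely many disjoint balls of one small radius. These balls have volumes bounded below, and $\iota$ maps them into a fixed compact set. This contradicts the previous paragraph. Hence $\iota$ is proper. Its image is closed, is contained in $N$ and contains $N^\circ$, so it equals $N$.
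\end{proof}

\subsection{Subvarieties of slow growth}

A closed analytic subset $Y\subset Z$ of pure dimension $k$ has \textit{at most quadratic growth} if $\int_{Y\cap B(z_0,R)}\omega^k=O(R^2)$ as $R\to\infty$, for a fixed point $z_0\in Z$.

\begin{theo}\label{main}
Let $Y\subset Z$ be an irreducible closed analytic subset of dimension $k\geq2$ with at most quadratic growth. Then $Y$ is horizontal or is a twistor subspace. In particular, if $k$ is even then $k\leq n$.
\end{theo}

\begin{proof}
Let $\chi$ be a smooth real function with compact support on $Z$, and put
\[
\mathcal I(\chi)=\int_Y\chi^2\,P\w\Omega^{k-2}.
\]
This number is non-negative by proposition~\ref{sign}. The current of integration on $Y$ is closed~\cite{Lel}, and $\theta\w\omega_V=0$. So proposition~\ref{hess} gives
\[
\mathcal I(\chi)=-2i\int_Y\chi\,\partial\chi\w\theta\w\ov\sigma\w\omega_H^{k-2}.
\]
Since $\omega_H$ is semi-positive, the Hermitian form $(\beta,\gamma)\mapsto\int_Y\beta\w\ov\gamma\w\omega_H^{k-2}$ on compactly supported $L$-valued $(2,0)$-forms is semi-positive. Apply the Cauchy--Schwarz inequality to $\beta=\partial\chi\w\theta$ and $\gamma=\chi\sigma$. The square norm of $\gamma$ is at most $\mathcal I(\chi)$, by proposition~\ref{sign}. The square norm of $\beta$ is at most a constant times $\int_Y|d\chi|^2\omega^k$, because $\theta$ has constant length and $\omega_H\leq\omega$. Therefore
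\begin{equation}\label{cacc}
\mathcal I(\chi)\leq C\int_Y|d\chi|^2\,\omega^k,
\end{equation}
with $C$ depending only on $k$.

Choose a smooth function $\varrho\geq1$ on $Z$ with $|d\varrho|\leq2$ and $|\varrho-\mathrm{dist}(z_0,\cdot)|\leq2$ (see~\cite{GW}). Choose also a smooth function $\eta:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For an integer $l\geq1$, the function $\chi_l=\eta(l^{-1}\log\varrho)$ has compact support, and
\[
\int_Y|d\chi_l|^2\omega^k
\leq\frac{C'}{l^2}\sum_{j=l}^{2l-1}e^{-2j}\int_{Y\cap\{\varrho\leq e^{j+1}\}}\omega^k
\leq\frac{C''}{l}.
\]
Let $l\to\infty$ in~\eqref{cacc}. The non-negative form $P\w\Omega^{k-2}$ then vanishes on $Y_\reg$. By proposition~\ref{sign}, each tangent space of $Y_\reg$ is of horizontal type or of twistor type. These two conditions are closed and mutually exclusive, and $Y_\reg$ is connected, so only one type occurs. In the first case $Y$ is horizontal. In the second, lemma~\ref{integrate} applies.
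\end{proof}

\begin{coro}\label{cor:domain}
Let $D$ and $\Gamma$ be as in section~\ref{ss:period}, and let $Y\subset\Gamma\backslash D$ be an irreducible closed analytic subset of finite volume and of dimension at least $2$. Then $Y$ is horizontal, or $Y$ is the image of a twistor subspace $D'\subset D$ that is an orbit of a subgroup of $G$.
\end{coro}

\begin{proof}
If $Y$ is not horizontal, it lies over a complete, immersed, quaternionic submanifold of $\Gamma\backslash G/K$. The latter is the image of a complete totally geodesic submanifold $M'$ of $G/K$. Let $D'=\pi^{-1}(M')$. The transvections along geodesics of $M'$ generate a subgroup of $G$ that is transitive on $M'$ and realises parallel transport in $Q|_{M'}$ along broken geodesics. By~\eqref{struct}, the holonomy of $Q|_{M'}$ is $SO(3)$. So this subgroup is transitive on $D'$.
\end{proof}

\begin{rema}
None of the three hypotheses of theorem~\ref{main} can be dropped.
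\begin{enumerate}
\item The twistor lines have normal bundle $\mathcal O(1)^{\oplus2n}$, so they move in a family of complex dimension $4n$. A general member is neither horizontal nor a union of fibres of $\pi$.
\item A hyperplane section of the adjoint variety that meets $D$ cuts out a hypersurface of $D$. Its dimension $2n$ is even and larger than $n$, so some growth condition is necessary.
\item In positive scalar curvature, $Z$ is projective and has subvarieties of all dimensions.
\end{enumerate}
For $k=2n$ and $M$ compact, the theorem says that $Z$ contains no hypersurface. This includes the absence of complex sections of $\pi$~\cite{Pon}.
\end{rema}

\section{Maps from K\"ahler manifolds}\label{sec:maps}

\subsection{Automatic transversality}

Let $X$ be a connected complex manifold, and let $f:\widetilde X\to Z$ be a holomorphic map, equivariant for a representation of $\pi_1(X)$ in the group of isometries of $M$ that preserve $Q$. The pull-backs of $L$, $\theta$, $\sigma$, $\omega_H$ and $\omega_V$ descend to $X$. We keep the same letters for them.

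\begin{theo}\label{maps}
Assume that $X$ has dimension $d\geq2$ and carries a complete K\"ahler form $\kappa$ with $\int_X|\theta|^2_\kappa\,\kappa^d<\infty$. Then $f$ is horizontal, or $f$ has rank at most $1$ everywhere.
\end{theo}

\begin{proof}
The forms $\sigma\w\ov\sigma\w\kappa^{d-2}$ and $\omega_H\w\omega_V\w\kappa^{d-2}$ are non-negative. For $\chi$ real with compact support in $X$, proposition~\ref{hess} gives
\[
\int_X\chi^2\,P\w\kappa^{d-2}=-2i\int_X\chi\,\partial\chi\w\theta\w\ov\sigma\w\kappa^{d-2}.
\]
The Cauchy--Schwarz argument that led to~\eqref{cacc} now yields
\[
\int_X\chi^2\,P\w\kappa^{d-2}\leq C\int_X|d\chi|_\kappa^2\,|\theta|_\kappa^2\,\kappa^d .
\]
By completeness, there are cut-off functions that tend to $1$ and whose gradients tend uniformly to $0$. Hence $\omega_H\w\omega_V\w\kappa^{d-2}=0$.

Consider a point of $X$ where $\theta\neq0$. There, the last identity says that the $\kappa$-trace of $\omega_H$ on the hyperplane $\ker\theta$ is zero. So both $\omega_H$ and $\omega_V$ vanish on this hyperplane, which therefore lies in $\ker df$. If the holomorphic form $\theta$ is not identically zero on $X$, such points are dense, and $f$ has rank at most $1$ everywhere.
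\end{proof}

\begin{coro}
Let $\mathbb H$ be a real local system on a connected compact K\"ahler manifold $X$, with a flat symmetric form of signature $(4,q)$. Let $F\subset\mathbb H\otimes\mathcal O_X$ be a holomorphic sub-bundle of rank $2$, isotropic and positive. If the period map of $F$ has rank at least $2$ at some point, then $\nabla F\subset\Omega^1_X\otimes F^\perp$. In other words, $F$ defines a polarised variation of Hodge structure.
\end{coro}

\begin{proof}
Apply theorem~\ref{maps} to the domain of section~\ref{ss:period}.
\end{proof}

\begin{rema}
When $X$ is compact, the proof only needs $\int_X\ddb\omega\w\kappa^{d-2}=0$. So the conclusion also holds for a Hermitian form $\kappa$ with $\partial\ov\partial(\kappa^{d-2})=0$, and in particular on every compact complex surface.
\end{rema}

\subsection{Algebraic subvarieties}

\begin{coro}\label{cor:alg}
For an irreducible compact analytic subset $Y\subset Z$ of dimension at least $2$, the following are equivalent:
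\begin{enumerate}
\item $Y$ is bimeromorphic to a compact K\"ahler manifold;
\item $Y$ is horizontal;
\item $L^{-1}|_Y$ is ample, so that $Y$ is projective.
\end{enumerate}
\end{coro}

\begin{proof}
If (1) holds, $Y$ has a K\"ahler desingularisation $\widehat Y\to Y$, and theorem~\ref{maps} gives (2). Clearly (3) implies (1).

Assume (2), and let $\widehat Y\to Y$ be any desingularisation. The form $\theta$ pulls back to zero on $\widehat Y$. Every irreducible subvariety $Y'\subset Y$ is the image of a subvariety of $\widehat Y$, and hence is horizontal. So $\Omega=\omega$ on $Y'_\reg$, and $c_1(L^{-1})^{\dim Y'}\cdot Y'>0$. On $\widehat Y$, the bundle $L^{-1}$ has semi-positive curvature, positive at some point. By Siu's solution of the Grauert--Riemenschneider conjecture~\cite{Siu}, $Y$ is Moishezon. The Nakai--Moishezon criterion holds on Moishezon spaces (see~\cite[theorem 3.11]{Kol}), and it gives (3).
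\end{proof}

\section{Cycle spaces of compact twistor spaces}\label{sec:cycles}

In this section $M$ is compact and $k\geq2$. We denote by $C_k(Z)$ the Barlet space of compact $k$-cycles of $Z$, and we use the following standard facts (see~\cite{BM}).
\begin{itemize}
\item The integral over a cycle of a continuous $(k,k)$-form is a continuous function on $C_k(Z)$.
\item Over a smooth base, this function is the direct image of the form from the graph of the family. In particular, for smooth forms, integration over cycles commutes with $\ddb$.
\item The cycles of volume at most a given number form a compact set (Bishop's theorem).
\end{itemize}

\subsection{Compactness of the $k$-cycle space}

\begin{prop}\label{const}
The functions
\[
a(C)=\int_C\omega_H^k,\qquad b(C)=k\int_C\omega_V\w\omega_H^{k-1}
\]
are locally constant on $C_k(Z)$.
\end{prop}

\begin{proof}
By theorem~\ref{main}, a cycle decomposes as $C=C'+C''$, where the components of $C'$ are horizontal and those of $C''$ are twistor subspaces. The form $\omega_V$ vanishes on $C'$, and $\omega_H^k$ vanishes on $C''$. Since $\Omega^k=\omega_H^k-k\,\omega_V\w\omega_H^{k-1}$, we get
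\[
a(C)=\int_{C'}\Omega^k,\qquad b(C)=-\int_{C''}\Omega^k .
\]
The class of $\Omega/2\pi$ is integral. So the continuous functions $a$ and $b$ take their values in $(2\pi)^k\mathbb Z$.
\end{proof}

\subsection{Rigidity in families}

\begin{theo}\label{cycles}
The connected components of $C_k(Z)$ are compact. If $S$ is an irreducible component, the union of the supports of its members is a compact analytic subset of $Z$. Each irreducible component of this subset is horizontal or is a twistor subspace of dimension $k$.
\end{theo}

\begin{proof}
The volume $\int_C\omega^k=a(C)+b(C)$ is locally constant, which gives the compactness.

Let $\mathcal C\subset S\times Z$ be the support of the graph of the family, with projections $p$ to $S$ and $e$ to $Z$. It is compact and of pure dimension $\dim S+k$. Let $\mathcal C'$ be one of its irreducible components. Then $Y=e(\mathcal C')$ is an irreducible compact analytic set, of dimension at least $k$. If $\dim Y=k$, theorem~\ref{main} applies. We assume that $\dim Y>k$, and we show that $Y$ is horizontal.

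Let $c=(s,z)$ be a general point of $\mathcal C'$. Then $\mathcal C$ is smooth at $c$, $S$ is smooth at $s$, $p$ is a submersion at $c$, and $de$ has rank $\dim Y$ at $c$. In particular, $z$ is a regular point of the support of the cycle $C_s$. Its tangent space $T'=de(\ker dp)$ is of horizontal type or of twistor type.

Take $v\in T_c\mathcal C$ with $de(v)\notin T'$, and a small embedded disc $\Delta\subset S$ through $s$, tangent to $dp(v)$. By proposition~\ref{const}, the function
\[
t\longmapsto\int_{C_t}\omega_V\w\Omega^{k-1}=\frac{b(C_t)}{k}
\]
is constant on $\Delta$. We have $2\,\ddb(\omega_V\w\Omega^{k-1})=P\w\Omega^{k-1}$. Hence the direct image on $\Delta$ of $e^*(P\w\Omega^{k-1})$, taken from the graph of the restricted family, is zero. This form is non-negative on the graph, by proposition~\ref{sign} in dimension $k+1$. So it vanishes at $c$, and $T=T'\oplus\C\,de(v)$ is of horizontal type or of twistor type.

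Suppose that $T$ is of twistor type. Then $k$ is even, so $T'$ is of horizontal type, and $T'=T\cap\hc$ for dimension reasons. This is impossible, since $\sigma$ vanishes on $T'$ but not on the quaternionic space $T\cap\hc$. Hence $T\subset\hc$.

The vectors $v$ considered above span $T_c\mathcal C$. So $e^*\theta$ vanishes at a general point of $\mathcal C'$, and $Y$ is horizontal.
\end{proof}

\begin{coro}\label{cor:general}
For each $R>0$, the proper irreducible subvarieties of $Z$ of dimension at least $2$ and of volume at most $R$ all lie in one proper analytic subset of $Z$. Consequently, every proper irreducible subvariety of positive dimension through a very general point of $Z$ is a curve.
\end{coro}

\begin{proof}
Let $2\leq k\leq2n$. The $k$-cycles of volume at most $R$ form a compact union of connected components of $C_k(Z)$, hence a finite union of irreducible components. By theorem~\ref{cycles}, each of these sweeps out an analytic set of dimension at most $\max(n,k)$, which is less than $2n+1$. For the last assertion, take the union over all integers $R$.
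\end{proof}

\backmatter

\begin{thebibliography}{DLM}

\bibitem[AM]{AM} D.~V. Alekseevsky and S.~Marchiafava, \emph{A twistor construction of K\"ahler submanifolds of a quaternionic K\"ahler manifold}, Ann. Mat. Pura Appl. 184 (2005), 53--74.

\bibitem[AHS]{AHS} M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.

\bibitem[BM]{BM} D.~Barlet and J.~Magn\'usson, \emph{Complex analytic cycles I}, Grundlehren Math. Wiss. 356, Springer, 2019.

\bibitem[Bes]{Besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[CT1]{CT1} J.~A. Carlson and D.~Toledo, \emph{Variations of Hodge structure, Legendre submanifolds, and accessibility}, Trans. Amer. Math. Soc. 311 (1989), 391--411.

\bibitem[CT2]{CT2} J.~A. Carlson and D.~Toledo, \emph{Compact quotients of non-classical domains are not K\"ahler}, Contemp. Math. 608 (2014), 51--57.

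\bibitem[DLM]{DLM} G.~Deschamps, N.~Le Du and C.~Mourougane, \emph{Hessian of the natural Hermitian form on twistor spaces}, arXiv:1202.0183.

\bibitem[DK]{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem[Gau]{Gau} P.~Gauduchon, \emph{Structures de Weyl et th\'eor\`emes d'annulation sur une vari\'et\'e conforme autoduale}, Ann. Scuola Norm. Sup. Pisa 18 (1991), 563--629.

\bibitem[Gra]{Gray} A.~Gray, \emph{A note on manifolds whose holonomy group is a subgroup of $Sp(n)\cdot Sp(1)$}, Michigan Math. J. 16 (1969), 125--128.

\bibitem[GW]{GW} R.~E. Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem[GRT]{GRT} P.~Griffiths, C.~Robles and D.~Toledo, \emph{Quotients of non-classical flag domains are not algebraic}, Algebr. Geom. 1 (2014), 1--13.

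\bibitem[GS]{GS} P.~Griffiths and W.~Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. 123 (1969), 253--302.

\bibitem[KV]{KV} D.~Kaledin and M.~Verbitsky, \emph{Non-Hermitian Yang--Mills connections}, Selecta Math. 4 (1998), 279--320.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990), 235--268.

\bibitem[Lel]{Lel} P.~Lelong, \emph{Int\'egration sur un ensemble analytique complexe}, Bull. Soc. Math. France 85 (1957), 239--262.

\bibitem[LS]{LS} K.~Liu and Y.~Shen, \emph{Vanishing theorems and geometric structures on non-classical flag domains}, arXiv:2405.16536.

\bibitem[Pon]{Pon} M.~Pontecorvo, \emph{Complex structures on quaternionic manifolds}, Differential Geom. Appl. 4 (1994), 163--177.

\bibitem[Sal]{Sal} S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982), 143--171.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{A vanishing theorem for semipositive line bundles over non-K\"ahler manifolds}, J. Differential Geom. 19 (1984), 431--452.

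\bibitem[Ver]{Ver} M.~Verbitsky, \emph{Tri-analytic subvarieties of hyperk\"ahler manifolds}, Geom. Funct. Anal. 5 (1995), 92--104.

\bibitem[Wol]{Wolf} J.~A. Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. 14 (1965), 1033--1047.

\end{thebibliography}

\end{document}
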